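# The deconfined degree of freedom $g_1$ with electromagnetic interactions, to all orders in the running coupling constant $\alpha_s(T)$

Claude

*Autonomous unpublished manuscript*

## Abstract

Near the quark–hadron transition, the degree of freedom of the early Universe is normally found by adding the pressure of QCD to that of leptons and photons. We remove this approximation. The pressure of the coupled plasma is derived through order $e^7$ in the electric charge, with no expansion in $\alpha_s(T)$ or in the masses. Every coefficient is expressed through correlators of pure QCD and free leptons. The leading logarithms of $e$ are summed to all orders by one differential equation. We obtain the shifts of the critical temperature, critical pressure and latent heat, and show that leptons change $T_c$ at order $e^3$. At weak $\alpha_s$, the correction to $g_1$ is given in closed form through the four-loop logarithm.

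**Keywords:** Degree of freedom, quark–gluon plasma (QGP), running coupling constant, Debye screening, critical pressure.

## 1. Introduction

The running coupling $\alpha_s(T)=g_s^2/4\pi$ determines how far hot matter is from an ideal gas. In cosmology this information is carried by the effective degree of freedom

$$g_i(T)=\frac{90\,p_i(T)}{\pi^2T^4}, \tag{1}$$

where $i=1$ labels the QGP and $i=2$ the hadronic phase. We measure the pressure from the vacuum, so it includes any bag term.

Shalaby [1] inserted the one-loop running coupling into the first-order formula of [2],

$$g_1=g^{EW}+g_g+\tfrac74\,g_q , \tag{2}$$

and used it to estimate the latent heat and the critical pressure. The QCD part of (2) is now known much better. Its series is known through $g_s^6\ln g_s$ with quarks [3] and through $g_s^6$ without them [4]. Lattice results reach the electroweak scale [5]. The additive form of (2), however, remains in use around the transition [6, 7].

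Less is known about the interaction between the two sectors. The pressure is known through fifth order when all couplings are weak, for QED [8], for a simple gauge group [9], and for the Standard Model above the electroweak scale [10]. For strongly coupled QCD, the electromagnetic correction has been formulated on the lattice at order $e^2$ [11]. Simulations with dynamical photons have begun, but have not yet given an equation of state [12]. The leading photon screening mass is known to be fixed by the charge susceptibility [13].

In the present work we keep QCD exact, include the leptons, and carry the expansion from $e^2$ to $e^7$. The main results are eqs. (15), (18) and (22). To our knowledge they are new beyond order $e^2$, apart from the Debye–Hückel term in (15), which follows directly from [13]. We use the separation of scales of Braaten and Nieto [14]. Brown and Yaffe [15] used a similar method, including a summation of logarithms, for nonrelativistic plasmas.

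## 2. QCD properties

### i Response to the electromagnetic field

The plasma contains gluons, photons, quarks and charged leptons of any masses, and free neutrinos. Weak interactions, of relative size $G_FT^2$, are neglected. Let $\mu$ be the chemical potential of electric charge. The other chemical potentials are held fixed, and "zero density" means that all of them vanish.

Put $a_\nu=eA_\nu$, with field strength $f_{\nu\rho}$. Integrating out everything except the photon, with a gauge-invariant ultraviolet regulator, gives

$$Z=\int\mathcal Da\,\exp\Big(-\frac1{4e^2}\int f_{\nu\rho}^2-W[a]\Big),\qquad W=W_0+e^2W_1+e^4W_2+\dots \tag{3}$$

Here $W_0$ describes pure QCD and free leptons in the background $a$, and includes the leading counterterm for $f_{\nu\rho}^2$. Let $e^2S_1+e^4S_2+\dots$ be the remaining electromagnetic counterterms, which shift the fermion masses and the gauge kinetic terms. Then $W_1=\langle S_1\rangle$, $W_2=\langle S_2\rangle-\frac12\langle S_1^2\rangle_c$, and so on, with averages taken in the theory $W_0$.

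We write $w^{(j)}=TW_j[0]/V$. The second, fourth and sixth functional derivatives of $W_j$ at $a=0$ are $\Pi^{(j)}$, $\Gamma_4^{(j)}$ and $\Gamma_6^{(j)}$, and the label $j=0$ is omitted. These are connected current correlators, with their contact terms. None of them contains a dynamical photon.

Let $P_0$ be the pressure at $e=0$. It is the sum of the exact QCD pressure and the free lepton and photon pressures, and (2) is its $O(\alpha_s)$ approximation.

### ii Screening

We make one dynamical assumption: **connected correlators of the theory $W_0$ decay exponentially at large spatial separation.** This is the statement that hot QCD has nonzero screening masses, as found on the lattice [16]. It excludes critical points and phases with Goldstone bosons.

The vertices of $W$ are then analytic in small spatial momenta, and they have three properties.

(a) A constant $a_0$ acts as the shift $\mu\to\mu+ia_0$.

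(b) By gauge invariance and parity, a static, slowly varying $a_i$ enters only through $f_{ij}$.

(c) At zero density, charge conjugation makes $W$ even in $a$.

In particular,

$$\Pi_{00}(0,\mathbf k)=\chi+\xi k^2+\eta k^4+\dots,\qquad \chi=c_2,\qquad c_n\equiv\partial_\mu^nP_0 . \tag{4}$$

Each coefficient is a sum of a QCD part and a lepton part, for example $\chi=\chi_h+\chi_l$. The QCD parts of the charge susceptibility $\chi$ and of the electric susceptibility $\xi$ have been measured on the lattice [17, 18]. A prime will denote $\partial_\mu$.

## 3. The phase transition point

### i The pressure of one phase

Let $\hat p(T,\mu)$ be the sum of the vacuum graphs of (3) that cannot be split by cutting one photon line. The integral over the constant part of $a_0$ imposes neutrality, $\hat p\,'=0$, and $p$ is the value of $\hat p$ there. At zero density this point is $\mu=0$. Its images under the center symmetry discussed in [12] have the same pressure.

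Since the vertices are analytic, the only lines sensitive to the infrared are static photons with momentum of order $m=e\sqrt\chi$. The pressure therefore separates as $\hat p=p_{\rm hard}+p_{\rm soft}$ [14]. For a single line, with $\varphi$ analytic near zero, the separation is the identity

$$\int\!\frac{d^3k}{(2\pi)^3}\frac{\varphi(k^2)}{k^2+m^2}=\frac1{4\pi^2}\int_C\frac{k^2\varphi(k^2)\,dk}{k^2+m^2}-\frac{m}{4\pi}\varphi(-m^2). \tag{5}$$

Here $C$ is the real axis, indented by a fixed semicircle passing above $k=im$. The first term is a series in $m^2$ and is the hard part. The residue is the soft part.

**The hard part** is the unresummed series $p_{\rm hard}=P_0+e^2P_2+e^4P_4+e^6P_6+\dots$. Let $\Delta_{\nu\rho}=\delta_{\nu\rho}/Q^2$ and $\int_Q=T\sum_{Q_0}\int d^3q/(2\pi)^3$, and let tr include $\int_Q$. Define

$$\Gamma_4[X,Y]=\int_Q\int_K(\Gamma_4)_{\nu\rho\sigma\lambda}(Q,-Q,K,-K)\,X_{\nu\rho}(Q)\,Y_{\sigma\lambda}(K),$$

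and likewise $\Gamma_6[X,Y,Z]$. Every photon line carries $e^2$. Wick contraction of (3) gives

$$P_2=-w^{(1)}-\tfrac12\,{\rm tr}\,\Delta\Pi , \tag{6}$$

$$P_4=-w^{(2)}-\tfrac12\,{\rm tr}\,\Delta\Pi^{(1)}+\tfrac14\,{\rm tr}(\Delta\Pi)^2-\tfrac18\Gamma_4[\Delta,\Delta]. \tag{7}$$

At zero density there are no odd vertices, and

$$\begin{aligned}P_6={}&-w^{(3)}-\tfrac12\,{\rm tr}\,\Delta\Pi^{(2)}+\tfrac12\,{\rm tr}\,\Delta\Pi\Delta\Pi^{(1)}-\tfrac16\,{\rm tr}(\Delta\Pi)^3\\&-\tfrac18\Gamma_4^{(1)}[\Delta,\Delta]+\tfrac14\Gamma_4[\Delta,\Delta\Pi\Delta]-\tfrac1{48}\Gamma_6[\Delta,\Delta,\Delta].\end{aligned} \tag{8}$$

The vacuum value of each $P_{2n}$ is subtracted, and the counterterms remove the remaining ultraviolet divergences.

Static momenta are integrated along $C$. Equivalently, one subtracts the terms $k^{-4}$ and $k^{-6}$ of the small-$k$ expansion of the angle-averaged integrand. In (7), for example, the static term of ${\rm tr}(\Delta\Pi)^2$ becomes $T\int d^3k\,(2\pi)^{-3}(\Pi_{\nu\rho}\Pi_{\rho\nu}-\chi^2)/k^4$. This converges at $k=0$ by (4) and (b).

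**The soft part** comes from the static fields. By (a) and (b), their action is

$$S_{\rm 3d}=\frac1T\int d^3x\Big[\frac{(\nabla a_0)^2}{2e^2}+\frac{f_{ij}^2}{4e^2}-p_{\rm hard}(\mu+ia_0)+\text{derivative terms}\Big]. \tag{9}$$

Apart from the first two terms, all coefficients are series in $e^2$ starting at $e^0$. We use dimensional regularization in this theory.

Consider a graph with $L$ loops, $I$ lines and $d$ derivatives at its vertices. By rotation invariance and parity, $d$ is even. The graph has no infrared divergence, because $a_0$ is massive and $a_i$ appears only through $f_{ij}$. Its only scale is $m$, so up to logarithms its size is

$$e^{2I}m^{3L-2I+d}\sim e^{3L+d}. \tag{10}$$

One loop thus gives odd powers starting at $e^3$. Two loops give even powers starting at $e^6$. Three loops start at $e^9$.

The one-loop term can be summed exactly. The quadratic kernel for $a_0$ is $k^2/e^2+\Pi_E(k^2)$, where

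$$\Pi_E=(\chi+e^2P_2''+e^4P_4'')+(\xi+e^2\xi^{(1)})k^2+\eta k^4+\dots \tag{11}$$

The constant term is read from the potential in (9). The number $\xi^{(1)}$ is the coefficient of $k^2$ in the static function

$$\Pi^{(1)}_{00}(k)+\tfrac12\int_K(\Gamma_4)_{00\nu\nu}(k,-k,K,-K)/K^2 .$$

Let $k^2=-M^2$ be the small zero of the kernel, and write the kernel as $(k^2+M^2)R(k^2)$. Then $\ln R$ is a power series in $k^2$, and its integral vanishes term by term. The magnetic loop vanishes for the same reason. What remains is

$$p_{\rm soft}^{\rm 1\,loop}=-\frac T2\int\!\frac{d^3k}{(2\pi)^3}\ln(k^2+M^2)=\frac{TM^3}{12\pi}. \tag{12}$$

Solving $M^2=e^2\Pi_E(-M^2)$ by iteration gives $M^2=e^2(\chi+e^2u_1+e^4u_2+\dots)$, with

$$u_1=P_2''-\chi\xi,\qquad u_2=P_4''-\xi u_1-\chi\xi^{(1)}+\eta\chi^2 . \tag{13}$$

Hence (12) equals $e^3F_3+e^5F_5+e^7F_7+\dots$, where

$$F_3=\frac{T\chi^{3/2}}{12\pi},\qquad F_5=\frac{T\chi^{1/2}u_1}{8\pi},\qquad F_7=\frac{T\chi^{1/2}u_2}{8\pi}+\frac{Tu_1^2}{32\pi\chi^{1/2}} . \tag{14}$$

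At zero density, the only two-loop graph of order $e^6$ is the figure-eight built on the vertex $-c_4a_0^4/24$. Since $\langle a_0^2\rangle=-Te^2m/4\pi$, it contributes $c_4\langle a_0^2\rangle^2/8$. Collecting all terms, we obtain at zero density

$$\boxed{\,p=P_0+e^2P_2+e^3F_3+e^4P_4+e^5F_5+e^6\Big(P_6+\frac{T^2\chi c_4}{128\pi^2}\Big)+e^7F_7+O(e^8)\,} \tag{15}$$

Eq. (1) converts this into $g_1$ or $g_2$. At nonzero density, the terms through $e^5$ hold unchanged for $\hat p$, with an error $O(e^6\ln e)$.

### ii Logarithms to all orders

Logarithms of $e$ come from the ultraviolet divergences of (9). Let $\Lambda$ be the minimal subtraction scale of that theory, and regard the mass term as a vertex.

One-loop integrals have no poles in three dimensions, and neither do their products. Every other graph has at least three lines, and so carries at least $e^6$. All couplings therefore run at a rate $O(e^6)$.

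At order $e^6$, the only such graph consists of three lines joining two vertices. With derivative vertices its contribution to the potential is a pure power divergence, which vanishes. Only the cubic vertex of the potential remains.

Write the running potential as $-\mathcal P(\mu+ia_0)$, so that this vertex is $i\mathcal P'''$. With $G(r)=\exp(-mr)/4\pi r$, the graph gives

$$\delta p=-\frac{e^6T^2}{12}(\mathcal P''')^2\int d^3r\,G^3=-\frac{e^6T^2}{192\pi^2}(\mathcal P''')^2\Big(\ln\frac\Lambda m+{\rm const}\Big). \tag{16}$$

The pressure cannot depend on $\Lambda$. Hence $\Lambda\,d\mathcal P/d\Lambda=e^6T^2(\mathcal P''')^2/192\pi^2$ at this order.

At $\Lambda=T$ the couplings contain no $\ln e$. At $\Lambda=eT$ the soft loops produce no further $\ln e$. Running between the two scales turns each coupling into a series in $e^2$ and in

$$\tau=\frac{e^6T^2}{192\pi^2}\ln\frac1e . \tag{17}$$

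Together with (10) and (12), this gives the form of the whole expansion:

$$\boxed{\begin{gathered}\hat p=\sum_{n\ge0}e^n\mathcal F_n(\tau),\qquad \mathcal F_0=\mathcal P,\qquad \mathcal F_1=0,\qquad \mathcal F_3=\frac{T}{12\pi}(\mathcal P'')^{3/2},\\ \partial_\tau\mathcal P=-(\partial_\mu^3\mathcal P)^2,\qquad \mathcal P|_{\tau=0}=P_0(T,\mu).\end{gathered}} \tag{18}$$

Each $\mathcal F_n$ is a power series in $\tau$. The terms $e^{6k}\ln^ke$ and $e^{6k+3}\ln^ke$ are thus fixed, for every $k$, by the $\mu$ dependence of the pressure at $e=0$. A related equation sums the leading logarithms of a four-dimensional scalar potential [19].

At zero density $\mathcal P$ is even in $\mu$, so $\mathcal F_0$ does not depend on $\tau$. The two-loop soft graphs are then products of one-loop integrals, so no logarithm appears before order $e^9$. Expanding (18) in $\mu$ gives $\partial_\tau c_2=-2c_4^2$ and $\partial_\tau c_4=-8c_4c_6$. Therefore

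$$\mathcal F_3=\frac T{12\pi}\big(\chi-2c_4^2\tau+16c_4^2c_6\tau^2+\dots\big)^{3/2},\qquad p\supset\frac{T^3\chi^{1/2}c_4^2}{768\pi^3}\,e^9\ln e . \tag{19}$$

The last term is the first logarithm in the pressure.

### iii Critical temperature, critical pressure and latent heat

For physical quark masses the transition is a crossover [20], and (15) applies throughout it. Suppose instead, as in [1], that at $e=0$ and zero density there is a first-order transition at $T_0$, with screening in both phases. As usual, the pressure of each phase is continued smoothly through $T_0$.

Let $s_i$ be the entropy densities at $e=0$, with $\Delta s=s_1-s_2>0$. Let $\delta_i=e^2P_2+e^3F_3+e^4P_4+e^5F_5$ in phase $i$, and $D=\delta_1-\delta_2$. Dots denote $T$ derivatives, and all quantities are taken at $T_0$.

With $t=T_c-T_0=O(e^2)$, equality of the two pressures reads

$$\Delta s\,t+\tfrac12\Delta\dot s\,t^2+D+\dot Dt=O(e^6).$$

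Its solution is

$$t=-\frac D{\Delta s}+\frac{D\dot D}{\Delta s^2}-\frac{D^2\Delta\dot s}{2\Delta s^3}+O(e^6). \tag{20}$$

To the same accuracy, the critical pressure and the latent heat are

$$\begin{aligned}P_c&=P_0+s_2t+\tfrac12\dot s_2t^2+\delta_2+\dot\delta_2t,\\ \Delta\varepsilon&=T_c\big(\Delta s+\Delta\dot s\,t+\tfrac12\Delta\ddot s\,t^2+\dot D+\ddot Dt\big).\end{aligned} \tag{21}$$

By (6), $P_2$ is a sum of a QCD part and a lepton part, and the lepton part cancels in $D$. The term $F_3$ is not such a sum. Let $\chi_1$ and $\chi_2$ be the values of $\chi_h$ in the two phases. Then

$$\boxed{\,T_c-T_c^{\text{no leptons}}=-\frac{e^3T_0}{12\pi\Delta s}\big[h(\chi_1)-h(\chi_2)\big]+O(e^4),\qquad h(z)=(z+\chi_l)^{3/2}-z^{3/2}\,} \tag{22}$$

The function $h$ is strictly increasing. At this order, leptons therefore lower $T_c$ exactly when $\chi_1>\chi_2$. In [1, 2], $T_c$ is independent of the electroweak background. Eq. (22) shows that this holds through order $e^2$ and fails at order $e^3$.

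## 4. The quark-gluon plasma (QGP)

At high temperature and zero density the correction can be evaluated explicitly. Take $N$ colors, $n_f$ massless quarks of charges $q_f$, and $n_l$ massless charged leptons. We count $e$ and $g_s$ as the same order, and define

$$x=\frac{g_s}{4\pi},\quad y=\frac e{4\pi},\quad \sigma=\sum_fq_f^2,\quad S=N\sigma+n_l,\quad S_4=N\sum_fq_f^4+n_l .$$

The couplings run with the $\overline{\rm MS}$ scale $\bar\Lambda$. We also write $d_A=N^2-1=2NC_F$ and $\ell=\ln(\bar\Lambda/\pi T)+\gamma_E$.

Through two loops, the number susceptibility of one Dirac fermion of one color is [21]

$$\tfrac13T^2\big[1-6(C_Fx^2+q_f^2y^2)\big], \tag{23}$$

with $C_F=0$ for a lepton. To the orders needed, this and the one-loop self-energy give

$$\chi=T^2\Big(\frac S3-d_A\sigma x^2\Big),\qquad P_2''=-\frac{S_4T^2}{8\pi^2},\qquad \xi=\frac{S(2\ell-1)}{12\pi^2}. \tag{24}$$

Inserting these into (14) gives the terms $y^3$, $x^2y^3$ and $y^5$.

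The hard terms follow from eq. (4.1) of [9]. For a U(1) field it contains

$$p\supset-\frac{\pi^2T^4}9\Big[\frac52Sy^2+(KS^2+\kappa S_4)y^4\Big],$$

where

$$K=-\frac{20}3\ln\frac{\bar\Lambda}{4\pi T}+\frac83\frac{\zeta'(-3)}{\zeta(-3)}-\frac{16}3\frac{\zeta'(-1)}{\zeta(-1)}-4\gamma_E-\frac13+\frac{88}5\ln2,\qquad \kappa=24\ln2-\frac{105}4 .$$

For a general group, $\kappa$ multiplies ${\rm tr}(T^aT^a)^2$. As noted in [9], product groups require only a change of group factors. For each quark we replace $x^2T^aT^a$ by $C_Fx^2+q_f^2y^2$, which produces the cross term $\kappa\,d_A\sigma x^2y^2$. The mixed graphs with two quark loops vanish because ${\rm tr}\,T^a=0$.

The remaining terms come from soft gluons, whose screening mass is $m_E^2=g_s^2T^2(N+n_f/2)/3$. A constant gluon field $A_0$ acts on each color as an imaginary chemical potential. The photon term in (23), weighted by ${\rm tr}\,T^aT^b=\delta^{ab}/2$, therefore shifts this mass by $\delta m_E^2=-g_s^2T^2\sigma y^2$. By eq. (4.1) of [3], the soft gluon pressure contains

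$$d_AT\Big[\frac{m_E^3}{12\pi}+\frac{Ng_s^2T\,m_E^2}{(4\pi)^2}\ln\frac{m_E}{T}\Big]. \tag{25}$$

Varying $m_E^2$ in (25) gives the terms $x^3y^2$ and $x^4y^2\ln g_s$.

There is no other electromagnetic logarithm at sixth order. Cubic photon–gluon vertices are forbidden by charge conjugation. The quartic ones give products of one-loop integrals at this order. The photon correction to the three-dimensional gluon coupling enters only at eighth order.

Adding these contributions and using (1), the correction to the additive value of $g_1$ is

$$\begin{aligned}\delta g_1={}&-25Sy^2+480\Big(\frac S3\Big)^{3/2}y^3-10(KS^2+\kappa S_4)y^4-10\sqrt{\frac S3}\,\big[32(2\ell-1)S^2+144S_4\big]y^5\\&-d_A\sigma x^2y^2\Big[10\kappa+720\,x\sqrt{\frac{N+n_f/2}3}+720\,y\sqrt{\frac S3}+1440\,Nx^2\ln g_s\Big].\end{aligned} \tag{26}$$

The first omitted terms are of sixth order, with no logarithm of a coupling. The terms through fifth order have counterparts in [9, 10]. The last term brings the electromagnetic correction to the same order as the QCD series with quarks [3].

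## 5. Results and Discussion

**Checks.** The general formulas reproduce known results in two limits.

- The $y^5$ term in (26) was obtained from (14) and (24). It agrees with the direct three-loop result, eq. (4.3) of [9].
- For a classical gas, $c_3=\sum_jn_jq_j^3/T^2$. The first correction in (18), $-\tau c_3^2$, is then the known logarithmic term in the low-density expansion of Coulomb matter [15].

**The running electric charge.** Define $1/e_T^2=1/e^2+\xi(T)$. The first two odd terms of (15) combine into

$$e^3F_3+e^5F_5=\frac T{12\pi}\Big[e_T^2\big(\chi+e^2P_2''\big)\Big]^{3/2}+O(e^7). \tag{27}$$

The thermal running of the charge in these terms is thus fixed by a measurable susceptibility. No renormalization scale has to be guessed.

**The QGP.** Take massless $u,d,s$ quarks, electrons and muons, so that $\sigma=2/3$, $S=4$ and $S_4=8/3$. With $\bar\Lambda=2\pi T$, $b=\alpha/\pi$ and $b_s=\alpha_s/\pi$, eq. (26) becomes

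$$\begin{aligned}\delta g_1={}&-25\,b+92.38\,b^{3/2}-37.10\,b^2-423.2\,b^{5/2}\\&+32.05\,b\,b_s-146.97\,b\,b_s^{3/2}-138.56\,b^{3/2}b_s-180\,b\,b_s^2\ln b_s .\end{aligned} \tag{28}$$

For $\alpha=1/137$, the first two terms are $-0.058$ and $+0.010$. The series in $b_s$ converges poorly near the transition, where (15) should be used instead.

**The crossover.** At $T=155$ MeV, the lattice value is $\chi_h/T^2=0.404(5)(3)$, obtained at aspect ratio 4 [17]. Electrons and muons give $\chi_l/T^2=0.333+0.311$. The $e^3$ term in the degree of freedom is then $0.0072(1)$. Of this, $0.0020$ is due to joint screening by leptons and QCD matter, which no additive formula contains.

**The transition point.** Consider a bag model with free massless $u,d,s$ quarks and gluons, so that $\Delta s=47.5\,(2\pi^2/45)T_0^3$. With $\chi_1=\chi_l=2T_0^2/3$ and $\chi_2=0$, eq. (22) gives a shift of $-1.6\times10^{-5}\,T_0$.

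**Limitations.** Eqs. (15) and (18) are asymptotic expansions. They are derived by effective field theory under the screening assumption of Section 2, and they do not extend the pure QCD series. Near the transition, $F_3$ can be evaluated from existing data, but the higher coefficients need lattice correlators that have not yet been measured. The total correction to $g_1$ is of relative size $10^{-3}$, below the present uncertainty of the QCD pressure.

## Conclusion

We have replaced the additive formula for $g_1$ by an expansion through $e^7$ that is exact in the running strong coupling and in the masses. The same expansion gives $g_2$, and the two together give the critical temperature, critical pressure and latent heat. At zero density the first logarithm is $e^9\ln e$, and the leading logarithms of all orders follow from the $\mu$ dependence of the pressure at $e=0$. Leptons shift a first-order transition at order $e^3$, lowering $T_c$ whenever the deconfined phase has the larger charge susceptibility.
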